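\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CD}{\mathrm{CD}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\vis}{\mathrm{vis}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof that regular Lichnerowicz-sharp graphs\\ are hypercube bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite connected graph is Lichnerowicz-sharp if the first non-zero eigenvalue of its non-normalized Laplacian is a lower bound for its Bakry--\'Emery curvature. Ding, Liu, and Zhou proved that every regular graph of this kind is a hypercube bundle. We give a short, self-contained proof of their theorem. The main step says that an edge on which some first eigenfunction varies spans exactly one square with each incident edge. We deduce it from a trace identity and one $\{0,1\}$-valued test function. The proof uses neither curvature matrices nor any earlier rigidity theorem, and it still applies when the degree is constant only along the fibers.
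\end{abstract}

\section{Introduction}
In the comparison geometry of graphs, the hypercube takes the place of the round sphere. A recent theorem of Ding, Liu, and Zhou \cite{DLZ1} shows that every regular graph attaining equality in the Lichnerowicz estimate is fibered by hypercubes. The purpose of this paper is to derive that theorem from a count of walks of length two and three.

\subsection{Equality in the Lichnerowicz estimate}
On a closed Riemannian manifold, a positive lower bound for the Ricci curvature gives a lower bound for the spectral gap \cite{Lich}, and only the round sphere attains it \cite{Obata}. On weighted manifolds, equality in the dimension-free estimate splits off a Gaussian factor \cite{CZ}.

All graphs in this paper are finite, simple, and unweighted, and $G$ is always connected. The curvature condition $\CD(K,\infty)$ of Bakry and \'Emery \cite{BE} makes sense on graphs \cite{Schm,LY}; see Definition~\ref{def:CD}. For $K>0$ it implies $\lambda_1\geq K$, where $\lambda_1$ is the first non-zero eigenvalue of the non-normalized Laplacian (see, e.g., \cite{BCLL,LMP}). Liu, M\"unch, and Peyerimhoff \cite{LMP} showed that if $K$ is moreover an eigenvalue whose multiplicity reaches the maximum degree $\Delta$, then $G$ is the hypercube $H_\Delta$. Without a condition on the multiplicity there are many further equality cases, and they need not be Cartesian products \cite{DLZ1}.

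\subsection{Main results}
We use the terminology of \cite{DLZ1}. The graph $G$ is \emph{Lichnerowicz-sharp} if it satisfies $\CD(K,\infty)$ with $K=\lambda_1$. Let $E_K$ be the corresponding eigenspace and $m_K(G)$ its dimension. An edge $xy$ is \emph{visible} if $f(x)\neq f(y)$ for some $f\in E_K$, and \emph{collapsed} otherwise. The visible edges form a spanning subgraph $G_{\vis}$. Its components are the vertices of a quotient graph $G'$, in which two distinct components are adjacent if an edge of $G$ joins them.

\begin{definition}[Graph bundles, cf.\ \cite{PSV,DLZ1}]\label{def:bundle}
Let $B$ and $F$ be graphs, and attach to each oriented edge $(a,b)$ of $B$ an automorphism $\sigma_{ab}$ of $F$, with $\sigma_{ba}=\sigma_{ab}^{-1}$. The \emph{$F$-bundle} $B\square_\sigma F$ over $B$ is the graph on $V(B)\times V(F)$ with edges
\[
(a,u)\sim(a,v)\quad\text{for }u\sim v,\qquad\qquad (a,u)\sim(b,\sigma_{ab}(u))\quad\text{for }a\sim b.
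\]
Its \emph{fibers} are the subgraphs $\{a\}\times F$. A \emph{section} is a graph homomorphism $B\to B\square_\sigma F$ that sends each $a$ into the fiber $\{a\}\times F$.
\end{definition}

We prove the main theorem of \cite{DLZ1} in its precise form.

\begin{theorem}[{\cite[Theorems~1.3 and~5.4]{DLZ1}}]\label{thm:main}
Let $G$ be a connected $d$-regular Lichnerowicz-sharp graph. Then $K=2$, and the following hold for some integer $r\geq m_2(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is an $H_r$-bundle over $G'$ whose fibers are the components of $G_{\vis}$, and this bundle has a section.
\item $G'$ is connected and satisfies $\CD(2,\infty)$. If it has more than one vertex, then $\lambda_1(G')>2$.
\item $G'$ is $(d-r)$-regular.
\end{enumerate}
\end{theorem}

A few more lines give a later extension by the same authors.

\begin{theorem}[{\cite[Theorems~1.7 and~1.8]{DLZ2}}]\label{thm:irregular}
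Let $G$ be a connected Lichnerowicz-sharp graph in which the two ends of each visible edge have the same degree. Then all conclusions of Theorem~\ref{thm:main} other than \textup{(iii)} hold.
\end{theorem}

\subsection{Earlier proofs}
The hard part of \cite{DLZ1} is the exact square incidence along visible edges \cite[Proposition~5.14]{DLZ1}. It is proved there by induction over the vertices, ordered by the values of an eigenfunction. The inductive step takes six lemmas, which combine the curvature matrix of \cite{CKLP} with several double counts and an analysis of equality between arithmetic and harmonic means. The fibers are then identified by the diameter rigidity theorem of \cite{LMP}.

A second route is given in \cite{DLZ2}. That paper describes all Lichnerowicz-sharp graphs, including those with non-hypercube fibers, which we do not treat. It uses second- and third-order moment tensors of the spectral embedding, an induction over distance layers, and Perron--Frobenius theory, and it obtains the hypercube bundles as a consequence.

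The new part of our proof is the trace computation in Proposition~\ref{prop:trace} and its combination with the test function of Lemma~\ref{lem:test}. Together they give the squares at all vertices at once, with no induction. In addition, a direct labelling of the fibers replaces the diameter rigidity theorem.

The other ingredients come from earlier work, although we prove everything that we use. Identity \eqref{eq:double} is the matrix form of a relation that appears in \cite[proof of Lemma~4.2]{DLZ2}. Its entries at distance $0$, $1$, and $2$ correspond to \cite[Theorem~4.1]{DLZ1}, \cite[Lemma~3.3]{DLZ2}, and \cite[Theorem~3.4]{LMP}. The inequality supplied by our test function is a weak form of the bound on the diagonal of the curvature matrix used in \cite[Lemma~5.11]{DLZ1}. The generic eigenfunction, the transport maps, the count of lower neighbours, and the gluing of fibers by means of their extremal vertices are adapted from \cite[Section~5]{DLZ1}. Labelling vertices by subsets is a classical way to recognize hypercubes among $(0,2)$-graphs; compare \cite{Mulder}.

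\subsection{Proof strategy}
Let $A$ be the adjacency matrix of $G$, and let $M$ be multiplication by a first eigenfunction $f$. For a regular graph, sharpness gives
\[
[A,[A,M]]=4M.
\]
Weight each edge $xy$ by $(f(x)-f(y))^2$. Taking traces shows that, on weighted average, an edge lies in no triangle and in exactly $d-1$ four-cycles, as in the hypercube. On the other hand, the curvature inequality for one indicator function shows that an edge in no triangle lies in at least $d-1$ four-cycles. This inequality is therefore an equality on every visible edge, and its equality case is the exact square incidence. The rest of the proof is elementary combinatorics.

\section{Preliminaries}
Let $G=(V,E)$, and let $S_1(x)$ be the set of neighbours of $x$. The Laplacian is
\[
Lg(x)=\sum_{y\sim x}\bigl(g(y)-g(x)\bigr),
\]
the number $\lambda_1$ is the least positive eigenvalue of $-L$, and $E_K=\ker(L+KI)$. For $g,h:V\to\R$ put
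\begin{align*}
2\Gamma(g,h)&=L(gh)-gLh-hLg,\\
2\Gamma_2(g,h)&=L\Gamma(g,h)-\Gamma(g,Lh)-\Gamma(h,Lg),
\end{align*}
and $\Gamma(g)=\Gamma(g,g)$. Explicitly, $2\Gamma(g,h)(x)=\sum_{y\sim x}(g(y)-g(x))(h(y)-h(x))$.

\begin{definition}\label{def:CD}
The graph $G$ satisfies $\CD(K,\infty)$ if, for each $x\in V$, the symmetric bilinear form
\[
\B_x(g,h):=\Gamma_2(g,h)(x)-K\Gamma(g,h)(x)
\]
is positive semidefinite.
\end{definition}

In that case the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:null}
\B_x(g,g)=0\quad\Longrightarrow\quad \B_x(g,h)=0\ \text{ for all }h.
\end{equation}

\begin{lemma}[{\cite{LMP}}]\label{lem:sharp}
Let $G$ be Lichnerowicz-sharp and $f\in E_K$. Then $\Gamma(f)$ is constant, and for every $h:V\to\R$,
\begin{equation}\label{eq:sharp}
L\Gamma(f,h)-\Gamma(f,Lh)=K\Gamma(f,h).
\end{equation}
\end{lemma}
\begin{proof}
Since $Lf=-Kf$, the left side of \eqref{eq:sharp} minus the right side equals $2\B_x(f,h)$ at $x$. For $h=f$ this says $L\Gamma(f)(x)=2\B_x(f,f)\geq0$. These numbers sum to zero over $V$, so they all vanish. Thus $\Gamma(f)$ is harmonic, hence constant, and \eqref{eq:null} gives \eqref{eq:sharp}.
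\end{proof}

We write $A$ for the adjacency matrix, $[P,Q]=PQ-QP$ for the commutator, and $\sum_{(x,y)}$ for a sum over all oriented edges. Let
\[
c(x,z):=|S_1(x)\cap S_1(z)|=(A^2)_{xz},
\]
and for an oriented edge $(x,y)$ let
\begin{equation}\label{eq:q}
q(x,y):=\sum_{w\in S_1(x)\setminus\{y\}}\bigl(c(w,y)-2\bigr)=(A^3)_{xy}-2\deg(x)-\deg(y)+2.
\end{equation}
Thus an edge $xy$ lies in $c(x,y)$ triangles and in $\deg(x)-1+q(x,y)$ four-cycles.

\section{Commutator and trace identities}\label{sec:trace}
In this section $G$ is Lichnerowicz-sharp and $0\neq f\in E_K$. Let $M$ be the diagonal matrix with entries $f(x)$, and put $C=[L,M]$. Then
\begin{equation}\label{eq:entries}
C_{xy}=A_{xy}\bigl(f(y)-f(x)\bigr),\qquad [C,M]_{xy}=A_{xy}\bigl(f(y)-f(x)\bigr)^2.
\end{equation}

\begin{lemma}\label{lem:double}
We have $K=2$ and
\begin{equation}\label{eq:double}
[L,C]=4M.
\end{equation}
\end{lemma}
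\begin{proof}
By the definition of $\Gamma$, we have $2\Gamma(f,h)=(C+KM)h$ for all $h$. So \eqref{eq:sharp} reads $[L,C+KM]=K(C+KM)$, that is, $[L,C]=K^2M$. By \eqref{eq:entries}, the diagonal entries of $[L,C]$ are $-2Lf(x)=2Kf(x)$. Hence $K^2=2K$, and $K=2$.
\end{proof}

\begin{proposition}\label{prop:trace}
Suppose that $G$ is $d$-regular. Then
\begin{gather}
\sum_{y\in S_1(x)\cap S_1(z)}\bigl(f(x)-2f(y)+f(z)\bigr)=0\qquad\text{for all }x\neq z,\label{eq:mid}\\
\sum_{(x,y)}c(x,y)\bigl(f(x)-f(y)\bigr)^2=0,\label{eq:triangles}\\
\sum_{(x,y)}q(x,y)\bigl(f(x)-f(y)\bigr)^2=0.\label{eq:squares}
\end{gather}
\end{proposition}
\begin{proof}
Since $L=A-dI$, we have $[A,C]=4M$. The off-diagonal entries of this identity are \eqref{eq:mid}. The Leibniz rule gives $[A^k,C]=4\sum_{i+j=k-1}A^iMA^j$. By \eqref{eq:entries} and the cyclicity of the trace,
\begin{equation}\label{eq:tk}
\begin{aligned}
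t_k:=\sum_{(x,y)}(A^k)_{xy}\bigl(f(x)-f(y)\bigr)^2
&=\tr\bigl(A^k[C,M]\bigr)=\tr\bigl(M[A^k,C]\bigr)\\
&=4\sum_{i+j=k-1}\tr(MA^iMA^j).
\end{aligned}
\end{equation}
Now $A_{xx}=0$, $(A^2)_{xx}=d$, and $\tr(MAMA)=\langle f,Af\rangle=(d-2)\|f\|^2$. Therefore
\begin{gather*}
t_1=4\|f\|^2,\qquad t_2=8\tr(M^2A)=0,\\
t_3=8\tr(M^2A^2)+4\tr(MAMA)=4(3d-2)\|f\|^2.
\end{gather*}
The left side of \eqref{eq:triangles} is $t_2$. By \eqref{eq:q}, the left side of \eqref{eq:squares} is $t_3-(3d-2)t_1$.
\end{proof}

\section{Hypercube bundle structure}\label{sec:bundle}
In this section we prove Theorem~\ref{thm:main}. Throughout, $G$ is a regular Lichnerowicz-sharp graph, so that $K=2$. Except in assertion (iii), regularity enters only through Proposition~\ref{prop:trace}.

\subsection{Squares along visible edges}
\begin{lemma}\label{lem:test}
Let $xy$ be an edge that lies in no triangle. Then $q(x,y)\geq0$. If $q(x,y)=0$, then $c(x,z)=2$ for every $z\in S_1(y)\setminus\{x\}$.
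\end{lemma}
\begin{proof}
Let $h$ be the indicator function of $\{y\}\cup(S_1(y)\setminus\{x\})$. It vanishes at $x$ and at each $w\in S_1(x)\setminus\{y\}$, and for such $w$,
\[
2\Gamma(h)(x)=2\Gamma(h)(y)=1,\qquad 2\Gamma(h)(w)=c(w,y)-1.
\]
Hence $2L\Gamma(h)(x)=q(x,y)$. Also $Lh(x)=1$ and $Lh(y)=-1$, so $\Gamma(h,Lh)(x)=-1$. It follows that
\[
0\leq4\B_x(h,h)=2L\Gamma(h)(x)-4\Gamma(h,Lh)(x)-8\Gamma(h)(x)=q(x,y).
\]

Suppose that $q(x,y)=0$, and let $g$ be the indicator function of a vertex $z\in S_1(y)\setminus\{x\}$. Since $g$ vanishes at $x$ and on $S_1(x)$, we have $\Gamma(g,\cdot)(x)=0$. By \eqref{eq:null},
\begin{align*}
0=4\B_x(h,g)&=\sum_{w\sim x}2\Gamma(h,g)(w)-2\Gamma(h,Lg)(x)\\
&=\sum_{w\in S_1(x)\cap S_1(z)}\Bigl(\bigl(h(z)-h(w)\bigr)-\bigl(h(w)-h(x)\bigr)\Bigr)=c(x,z)-2.\qedhere
\end{align*}
\end{proof}

\begin{proposition}[Exact squares]\label{prop:square}
Let $xy$ and $xu$ be distinct edges, at least one of them visible. Then $y$ and $u$ have exactly one common neighbour $v\neq x$, and for every $f\in E_2$,
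\begin{equation}\label{eq:par}
f(v)-f(y)=f(u)-f(x).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:triangles}, no visible edge lies in a triangle. By Lemma~\ref{lem:test}, all terms of \eqref{eq:squares} are then nonnegative, so $q$ vanishes on both orientations of every visible edge. The equality case of Lemma~\ref{lem:test}, applied to $(y,x)$ or to $(u,x)$, gives $c(y,u)=2$. Now \eqref{eq:par} is \eqref{eq:mid} for the pair $y,u$.
\end{proof}

In this situation we write $T_{xy}(u):=v$. By \eqref{eq:par}, opposite sides of the square $xyvu$ are both visible or both collapsed. In particular, $T_{yx}(v)$ is defined, and it equals $u$. Thus $T_{xy}$ and $T_{yx}$ are mutually inverse.

\subsection{The fibers}
Finitely many hyperplanes cannot cover $E_2$, so we may fix $f\in E_2$ with $f(x)\neq f(y)$ for every visible edge $xy$. A neighbour $u$ of $x$ is \emph{lower} if $f(u)<f(x)$ and \emph{upper} if $f(u)>f(x)$. These are exactly the neighbours of $x$ in $G_{\vis}$. Let $\nu(x)$ be the number of lower neighbours of $x$, and call $x$ a \emph{root} if $\nu(x)=0$.

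Let $xy$ be any edge of $G$. By \eqref{eq:par}, $T_{xy}$ maps the lower neighbours of $x$ other than $y$ bijectively onto the lower neighbours of $y$ other than $x$, and likewise for upper neighbours. Since $G$ is connected, it follows that $G_{\vis}$ is regular, say of degree $r$, and that
\begin{equation}\label{eq:nu}
\nu(y)-\nu(x)=\sgn\bigl(f(y)-f(x)\bigr)\qquad\text{for every edge }xy.
\end{equation}
Proposition~\ref{prop:square} also has the following immediate consequence.
\begin{itemize}
\item[$(\ast)$] If two distinct vertices have a common lower neighbour or a common upper neighbour, then they have exactly one of each.
\end{itemize}

\begin{proposition}\label{prop:cube}
Each component of $G_{\vis}$ is isomorphic to $H_r$ and contains exactly one root.
\end{proposition}
\begin{proof}
A vertex $o$ that minimizes $f$ on the component is a root. By induction on $|S|$ we construct distinct vertices $x_S$, for $S\subseteq\{1,\dots,r\}$, such that
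\begin{equation}\label{eq:label}
\text{the lower neighbours of $x_S$ are exactly the vertices $x_{S\setminus\{i\}}$, $i\in S$.}
\end{equation}
Let $x_\varnothing=o$, and let $x_{\{1\}},\dots,x_{\{r\}}$ be its upper neighbours. They satisfy \eqref{eq:label} by \eqref{eq:nu}.

Let $|S|=k\geq2$, and abbreviate $a_i=x_{S\setminus\{i\}}$ and $b_{ij}=x_{S\setminus\{i,j\}}$ for distinct $i,j\in S$. Fix one such pair $i,j$. The vertices $a_i,a_j$ have the common lower neighbour $b_{ij}$, so by $(\ast)$ they have a common upper neighbour $x$. By \eqref{eq:nu}, $\nu(x)=k$.

Let $u\neq a_i,a_j$ be a lower neighbour of $x$. By $(\ast)$ and \eqref{eq:label}, $u$ shares a lower neighbour $b_{ip}$ with $a_i$ and a lower neighbour $b_{jp'}$ with $a_j$. Neither is $b_{ij}$, since by Proposition~\ref{prop:square} the only common neighbours of $x$ and $b_{ij}$ are $a_i$ and $a_j$. Thus $p,p'\notin\{i,j\}$. The distinct vertices $b_{ip},b_{jp'}$ have the common upper neighbour $u$, so they have a common lower neighbour. Its label is a $(k-3)$-element subset of $S\setminus\{i,j,p,p'\}$, which forces $p=p'$. Now $u$ and $a_p$ are both common upper neighbours of $b_{ip}$ and $b_{jp}$, so $u=a_p$ by $(\ast)$.

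The $k$ lower neighbours of $x$ are therefore exactly the vertices $a_p$, $p\in S$, and we put $x_S=x$. These neighbours determine $S$, so the labelled vertices remain distinct. This completes the induction.

Each $x_S$ is joined by visible edges to the $r$ vertices whose labels differ from $S$ in one element. As $G_{\vis}$ is $r$-regular, there are no other visible edges at $x_S$. So the vertices $x_S$ form the whole component, which is a copy of $H_r$. Finally, $\nu(x_S)=|S|$ vanishes only at $o$.
\end{proof}

\subsection{The bundle and its base}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:double} gives $K=2$. Fix a vertex $x$. If $g\in E_2$ satisfies $g(u)=g(x)$ for the $r$ neighbours $u$ of $x$ in $G_{\vis}$, then $\Gamma(g)(x)=0$. By Lemma~\ref{lem:sharp}, $\Gamma(g)\equiv0$, so $g$ is constant and hence zero. Thus $m_2(G)\leq r$.

Let $X,Y$ be components of $G_{\vis}$, possibly equal, and let $xy$ be an edge of $X$. If $xu$ is a collapsed edge with $u\in Y$, then $T_{xy}(u)$ is joined to $y$ by a collapsed edge and to $u$ by a visible edge; in particular, it lies in $Y$. The same holds for the inverse map $T_{yx}$. Hence the number of collapsed edges from $x$ to $Y$ is the same for all $x\in X$. We evaluate this number at the root of $X$. By \eqref{eq:nu}, a collapsed edge from a root ends at another root, and $Y$ has only one root. So the number is $1$ if the roots of $X$ and $Y$ are adjacent, and $0$ otherwise.

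Consequently, no collapsed edge has both ends in the same component. If $X\sim Y$ in $G'$, the edges between $X$ and $Y$ form a perfect matching $\mu_{XY}:X\to Y$, which pairs the two roots. For an edge $xy$ of $X$, the vertex $\mu_{XY}(y)=T_{xy}(\mu_{XY}(x))$ is adjacent to $\mu_{XY}(x)$. The same applies to $\mu_{YX}=\mu_{XY}^{-1}$, so $\mu_{XY}$ is an isomorphism. Choose isomorphisms $\iota_X:H_r\to X$ by Proposition~\ref{prop:cube}, and set $\sigma_{XY}=\iota_Y^{-1}\mu_{XY}\iota_X$. Then $(X,u)\mapsto\iota_X(u)$ is an isomorphism $G'\square_\sigma H_r\to G$, and the roots form a section. This proves (i), and (iii) follows by comparing degrees.

The quotient $G'$ is connected because $G$ is. Let $\pi:V\to V(G')$ be the projection. By (i),
\[
L(g\circ\pi)=(L_{G'}g)\circ\pi\qquad\text{for all }g:V(G')\to\R.
\]
Since composition with $\pi$ also respects products, it commutes with $\Gamma$ and $\Gamma_2$. Hence $G'$ satisfies $\CD(2,\infty)$. Suppose that $g$ is an eigenfunction of $-L_{G'}$ with eigenvalue $\lambda\in(0,2]$. Then $g\circ\pi$ is an eigenfunction of $-L$ with the same eigenvalue, so $\lambda=2$ and $g\circ\pi\in E_2$. This function is constant along visible edges by construction and along collapsed edges by definition. It is therefore constant, a contradiction. This proves (ii).
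\end{proof}

\section{Extension to irregular graphs}
\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
Lemmas~\ref{lem:sharp} and~\ref{lem:double} do not assume regularity. It is therefore enough to verify \eqref{eq:mid}--\eqref{eq:squares}, after which Section~\ref{sec:bundle} applies unchanged. We use the notation of Section~\ref{sec:trace}.

The matrix $C$ is supported on visible edges, so by hypothesis it commutes with the diagonal degree matrix $A-L$. Hence $[A,C]=[L,C]=4M$, which gives \eqref{eq:mid}, \eqref{eq:tk}, and \eqref{eq:triangles} as before. Put $\rho(x)=3\deg(x)-2$. Since $(A^2)_{xx}=\deg(x)$ and $Af(x)=(\deg(x)-2)f(x)$, formula \eqref{eq:tk} yields
\[
t_3=4\sum_{x}\rho(x)f(x)^2
=2\sum_{(x,y)}\rho(x)f(x)\bigl(f(x)-f(y)\bigr)
=\sum_{(x,y)}\rho(x)\bigl(f(x)-f(y)\bigr)^2.
\]
The second equality uses $Lf=-2f$. The third pairs $(x,y)$ with $(y,x)$ and uses $\rho(x)=\rho(y)$ on visible edges. On those edges $q(x,y)=(A^3)_{xy}-\rho(x)$ by \eqref{eq:q}, and \eqref{eq:squares} follows.
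\end{proof}

\end{document}
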